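\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CN}{\mathcal N}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\mt}{\mu_{\mathrm{Thu}}}
\newcommand{\fil}{\mathrm{fill}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Deck}{Deck}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\I}{i}

\begin{document}

\title{Counting minimal surfaces in products of surfaces}
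\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Riemannian product of $r\ge 2$ closed orientable surfaces of genus at least two. We prove that the number of homotopy classes of genus $g$ minimal surfaces in $M$ which have area at most $A$ and are $\pi_1$-injective in every factor is asymptotic to a constant times $A^{r(3g-3)}$. If $r\ge 3$ and the factors are hyperbolic, a positive proportion of these classes contain more than one minimal surface. We also count, up to homeomorphism, the $r$-tuples of curves of given types with at most $N$ crossings.
\end{abstract}
\maketitle

\section{Introduction}

Let $X_1,\dots,X_r$, with $r\ge 2$, be closed orientable surfaces of genus at least $2$, each with an arbitrary Riemannian metric, and give
\[
M=X_1\times\dots\times X_r
\]
the product metric. Fix a closed oriented surface $\Sigma$ of genus $g\ge 2$. We write $\CS_g(M)$ for the set of conjugacy classes of subgroups of $\pi_1(M)$ which are isomorphic to $\pi_1(\Sigma)$ and project injectively to every $\pi_1(X_i)$. For $\Pi\in\CS_g(M)$, let $\area(\Pi)$ be the infimal area of a smooth map $\Sigma\to M$ representing $\Pi$. The infimum is attained by a branched minimal immersion \cite{SU,SY}. Our goal is to count the elements of $\CS_g(M)$ by area.

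The answer involves the Thurston measure $\mt$ on the space $\ML$ of measured laminations of $\Sigma$ in two ways. First, for a Riemannian surface $Y$ of genus $g$ and for a factor $X$ of $M$ we set
\[
m(Y)=\mt\big(\{\lambda \mid \ell_Y(\lambda)\le 1\}\big),
\qquad
m_g(X)=\sum_{Y\to X}\frac{m(Y)}{|\Deck(Y\to X)|}.
\]
The sum runs over the isomorphism classes of connected Riemannian covers of $X$ of genus $g$, and is $0$ if there are none.

Second, the mapping class group $\Gamma=\Map(\Sigma)$ acts properly discontinuously on the set $\ML^r_\fil$ of $r$-tuples of laminations which together fill $\Sigma$. For a $\Gamma$-invariant function $f$ on this set, let
\[
V(f)=\mt^{\otimes r}\Big(\Gamma\backslash\{\lambda\in\ML^r_\fil\mid f(\lambda)\le 1\}\Big).
\]
This is an orbifold volume: in genus $2$ it is half the measure of a fundamental domain. The function relevant to minimal surfaces is
\begin{equation}\label{eq-A}
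\CA_r(\lambda_1,\dots,\lambda_r)=\min_{Z\in\CT}\ \frac12\sum_{i=1}^r\Ext_Z(\lambda_i),
\end{equation}
where $\CT$ is the Teichm\"uller space of $\Sigma$ and $\Ext$ is extremal length. Finally, $b_g>0$ denotes the constant, depending only on $g$, in the equidistribution theorem of Rafi and Souto \cite{RS}, which we recall in Theorem \ref{thm-equi}.

\begin{main}
Let $M=X_1\times\dots\times X_r$ be a Riemannian product of $r\ge2$ closed orientable surfaces of genus at least $2$, and let $g\ge 2$. Then $0<V(\CA_r)<\infty$ and
\[
\lim_{A\to\infty}\frac{\#\{\Pi\in\CS_g(M)\mid\area(\Pi)\le A\}}{A^{r(3g-3)}}
=2^{r-1}\,V(\CA_r)\prod_{i=1}^r\frac{m_g(X_i)}{b_g}.
\]
\end{main}

The case of two nonpositively curved factors of the same genus is due to Lowe, Marques and Neves \cite{LMN}. They count the Lagrangian classes, which make up half of $\CS_g(X_1\times X_2)$, and find that the number of those with area at most $A$ is asymptotic to
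\begin{equation}\label{eq-LMN}
\frac{m_g(X_1)\,m_g(X_2)}{b_g}\,A^{6g-6}.
\end{equation}
This is an analogue for minimal surfaces of Mirzakhani's curve counting theorems \cite{M1,M2}. To our knowledge, the order of growth had not been determined for any $r\ge3$.

There is a structural difference between two factors and more. Up to finite ambiguity, $\CS_g(M)$ is the quotient of $\Gamma^r$ by the diagonal action of $\Gamma$. For $r=2$ one can fix the first coordinate, and is left with counting in a single mapping class group orbit. For $r\ge 3$ the remaining coordinates still interact. We keep all $r$ coordinates, and therefore have to work on the noncompact space $\Gamma\backslash\ML^r_\fil$.

\subsection*{Minimal surfaces which do not minimize}
If $r=2$ and the factors are hyperbolic, each class contains exactly one minimal surface \cite{Sc}. Markovi\'c \cite{Mar} found products of three hyperbolic surfaces in which uniqueness fails, and Markovi\'c, Sagman and Smillie \cite{MSS} gave examples in every genus. Starting from their examples, we show that uniqueness fails in every product of at least three hyperbolic surfaces, and for a positive proportion of the classes.

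\begin{thm}\label{thm-nonunique}
Suppose that $r\ge3$, that the $X_i$ are hyperbolic, and that $\CS_g(M)\neq\emptyset$. There is $\epsilon>0$ such that, for all large $A$, at least $\epsilon A^{r(3g-3)}$ of the classes $\Pi\in\CS_g(M)$ with $\area(\Pi)\le A$ contain an immersed minimal surface of area at least $(1+\epsilon)\area(\Pi)$.
\end{thm}

\subsection*{Configurations of curves}
The same method solves a combinatorial problem. By a \emph{multicurve} we mean a nonzero finite sum, with positive integer weights, of unoriented essential closed curves, not necessarily simple. Every multicurve $\gamma$ has a frequency $c(\gamma)>0$: on a hyperbolic surface $Y$, the number of multicurves in $\Gamma\gamma$ of length at most $L$ is asymptotic to $c(\gamma)m(Y)L^{6g-6}$ \cite{M1,M2,ES}. The crossing number of an $r$-tuple of multicurves, or more generally of geodesic currents, is
\[
I_r(\alpha_1,\dots,\alpha_r)=\sum_{i<j}\I(\alpha_i,\alpha_j).
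\]

\begin{thm}\label{thm-curves}
Let $\gamma_1,\dots,\gamma_r$ be multicurves in $\Sigma$, with $r\ge2$. Then $0<V(I_r)<\infty$, and the number of $\Gamma$-orbits of tuples in $\Gamma\gamma_1\times\dots\times\Gamma\gamma_r$ with crossing number at most $N$ is asymptotic to
\[
\kappa\, V(I_r)\,c(\gamma_1)\cdots c(\gamma_r)\,N^{r(3g-3)}.
\]
Here $\kappa=2$ if $g=2$ and the hyperelliptic involution fixes every $\gamma_i$, and $\kappa=1$ otherwise.
\end{thm}

For two simple curves this is a count of higher genus meanders, or of square-tiled surfaces, and is due to Delecroix, Goujard, Zograf and Zorich \cite{DGZZ}.

\subsection*{Configurations of currents}
The Main Theorem and Theorem \ref{thm-curves} are instances of one statement about the space $\CC$ of geodesic currents on $\Sigma$. For $i=1,\dots,r$, let $\alpha_i$ be either a filling current or a multicurve, and let $H_i$ be a finite index subgroup of $\Stab_\Gamma(\alpha_i)$. Set
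\begin{equation}\label{eq-P}
P=\Gamma/H_1\times\dots\times\Gamma/H_r,\qquad
\alpha(\phi_1H_1,\dots,\phi_rH_r)=(\phi_1\alpha_1,\dots,\phi_r\alpha_r)\in\CC^r.
\end{equation}
Let $\kappa\in\{1,2\}$ be the number of central elements of $\Gamma$ lying in every $H_i$, and let $c(\alpha_i,H_i)$ be the constants from Theorem \ref{thm-equi}.

\begin{thm}\label{thm-key}
Let $r\ge 2$, and let $F\colon P\to[0,\infty)$ and $f\colon\ML^r_\fil\to(0,\infty)$ be $\Gamma$-invariant functions, with $f$ continuous and homogeneous of degree $2$. Suppose that:
\begin{enumerate}
\item there is $C$ with $I_r(\alpha(p))\le C\,F(p)$ for all $p\in P$;
\item if $L_n\to\infty$ and $\alpha(p_n)/L_n\to\lambda\in\ML^r_\fil$, then $F(p_n)/L_n^2\to f(\lambda)$.
\end{enumerate}
Then $0<V(f)<\infty$ and
\[
\lim_{A\to\infty}\frac{\#\big(\Gamma\backslash\{p\in P\mid F(p)\le A\}\big)}{A^{r(3g-3)}}
=\kappa\,V(f)\prod_{i=1}^r c(\alpha_i,H_i).
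\]
\end{thm}

Let us outline the proof. The theorems of Rafi--Souto \cite{RS} and Erlandsson--Souto \cite{ES} describe the distribution of the points $\alpha(p)/\sqrt A$ in compact subsets of $\CC^r$. What has to be shown is that, modulo $\Gamma$, no mass escapes to infinity. We first prove that a configuration with crossing number at most $A$ has a center, meaning a point of $\CT$ within Teichm\"uller distance $\frac12\log A+O(1)$ of $r$ orbit points which determine the configuration (Proposition \ref{prop-center}). A ball of that radius contains $O(A^{3g-3})$ orbit points, with a constant independent of its center (Proposition \ref{prop-ball}). Since moduli space has finite volume, few configurations can have their center far out in the thin part (Proposition \ref{prop-tight}). To obtain the Main Theorem we then check that area satisfies (1) and (2) with $f=\CA_r$ (Proposition \ref{prop-area}).

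\subsection*{Further comments}

\subsection*{1} For $r=2$ we have $\CA_2=I_2$ on $\ML^2_\fil$. Applying Theorem \ref{thm-key} to the intersection number of two filling currents and comparing with \cite{RS} gives $V(I_2)=b_g$. The Main Theorem therefore agrees with \eqref{eq-LMN}. We do not know closed formulas for $V(\CA_r)$ or $V(I_r)$ when $r\ge 3$.

\subsection*{2} Polynomial growth fails if one does not ask for injectivity in every factor. Indeed, let $\Sigma\to X_1$ be a covering, and let $\Sigma\to X_2$ be the composition of a fixed essential map to the circle with a closed geodesic of length $\ell$. The resulting surface in $X_1\times X_2$ has area $O(\ell)$, and there are exponentially many choices for the geodesic.

\section{Currents and extremal length}

This section collects the known results that we need. Throughout, $h=6g-6$, $d$ is the Teichm\"uller distance, and $O\in\CT$ is a fixed base point. The letter $C$ stands for constants which may change from line to line.

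\subsection*{Currents}
We refer to \cite{Bo,ES} for the following facts. The space $\CC$ is locally compact, metrizable and projectively compact, and weighted closed curves are dense in it. The intersection form $\I$ is continuous, bilinear and $\Gamma$-invariant. A current $\sigma$ is \emph{filling} if $\I(\sigma,\beta)>0$ for all nonzero $\beta\in\CC$. Filling currents form an open set on which $\Gamma$ acts properly discontinuously. The same is then true of the set $\CC^r_\fil$ of $r$-tuples whose sum is filling, and $\ML^r_\fil=\ML^r\cap\CC^r_\fil$. We fix once and for all a filling multicurve $\eta$ which is the sum of two simple curves.

The Thurston measure is an infinite Radon measure with full support in $\ML$. It is invariant under all homeomorphisms of $\Sigma$ and satisfies $\mt(tU)=t^h\mt(U)$. Call a nonzero $\lambda\in\ML$ \emph{generic} if its multiples are the only currents $\beta$ with $\I(\lambda,\beta)=0$. Almost every lamination is minimal and uniquely ergodic with simply connected complementary regions \cite{Mas}, and hence generic. If $\lambda$ is generic and $\xi\in\ML$ is not a multiple of $\lambda$, then $\lambda+\xi$ is filling. In particular, $\ML^r_\fil$ has full measure in $\ML^r$.

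For a filling current $\alpha$ we write $m(\alpha)=\mt(\{\lambda\mid\I(\alpha,\lambda)\le1\})$. The next result is \cite[Theorem 1.2]{RS} for filling currents and \cite[Theorem 8.1]{ES} for multicurves. Both extend work of Mirzakhani \cite{M1,M2}.

\begin{thm}[Rafi--Souto, Erlandsson--Souto]\label{thm-equi}
Let $\alpha$ be a filling current or a multicurve, and let $H$ have finite index in $\Stab_\Gamma(\alpha)$. There is $c(\alpha,H)>0$ such that
\[
\lim_{L\to\infty}\frac1{L^h}\sum_{\phi\in\Gamma/H}\delta_{\phi\alpha/L}=c(\alpha,H)\,\mt
\]
against compactly supported continuous functions on $\CC$. If $\alpha$ is filling, then $c(\alpha,H)=m(\alpha)/(b_g|H|)$, where $b_g$ depends only on $g$.
\end{thm}

The frequency of a multicurve is $c(\gamma)=c(\gamma,\Stab_\Gamma(\gamma))$.

\subsection*{Extremal length}
Let $\CQ\to\CT$ be the bundle of holomorphic quadratic differentials. We identify measured foliations with measured laminations. By \cite{HM}, taking the vertical foliation is a homeomorphism from each fiber $\CQ(Z)$ to $\ML$. We write $s_\lambda(Z)\in\CQ(Z)$ for the differential with vertical foliation $\lambda$. It depends continuously on $(\lambda,Z)$ and has area $\Ext_Z(\lambda)$. We use the following facts from \cite{GM,Ke}.
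\begin{itemize}
\item We have $\I(\lambda,\xi)^2\le\Ext_Z(\lambda)\Ext_Z(\xi)$. If $\lambda$ and $\xi$ are the vertical and horizontal foliations of $q\in\CQ(Z)$, then $\I(\lambda,\xi)$, $\Ext_Z(\lambda)$ and $\Ext_Z(\xi)$ all equal the area of $q$.
\item If $\lambda+\xi$ is filling, then $\lambda$ and $\xi$ are the vertical and horizontal foliations of a unique $q\in\CQ$. Its base point $Z(\lambda,\xi)\in\CT$ depends continuously on $(\lambda,\xi)$.
\item (Kerckhoff's formula) $e^{2d(Z,W)}=\max_{\lambda\ne0}\Ext_W(\lambda)/\Ext_Z(\lambda)$.
\end{itemize}

For $\beta\in\CC$ and $Z\in\CT$ set
\[
\|\beta\|_Z=\max\{\I(\beta,\xi)\mid\xi\in\ML,\ \Ext_Z(\xi)\le1\}.
\]
This is a continuous $\Gamma$-invariant function of $(\beta,Z)$. It is homogeneous and subadditive in $\beta$, and it is positive for $\beta\neq0$ because $\eta$ is filling. The facts above give $\|\lambda\|_Z^2=\Ext_Z(\lambda)$ for $\lambda\in\ML$, and $\|\beta\|_W\le e^{d(Z,W)}\|\beta\|_Z$ for $\beta\in\CC$.

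\begin{lem}\label{lem-norm}
For every compact set $K$ of filling currents there is $C$ such that, for all $\sigma\in K$, $\phi\in\Gamma$, $Z\in\CT$ and $\beta\in\CC$,
\[
C^{-1}e^{d(Z,\phi O)}\le\|\phi\sigma\|_Z\le Ce^{d(Z,\phi O)}
\qquad\text{and}\qquad
\I(\phi\sigma,\beta)\le C\|\phi\sigma\|_Z\|\beta\|_Z.
\]
\end{lem}

\begin{proof}
By invariance we may take $\phi=1$. By compactness, the ratio $\I(\sigma,\beta)/\|\beta\|_O$ is bounded above and below by positive constants for $\sigma\in K$ and $\beta\ne0$. Maximizing over the laminations $\beta$ with $\|\beta\|_Z=1$ and using Kerckhoff's formula gives the first claim. The second follows from the first, since $\I(\sigma,\beta)\le C\|\beta\|_O\le Ce^{d(Z,O)}\|\beta\|_Z$.
\end{proof}

\subsection*{Two volume bounds}
There is $\Lambda<\infty$ such that
\begin{equation}\label{eq-HM}
\mt\big(\{\lambda\in\ML\mid\|\lambda\|_Z\le1\}\big)\le\Lambda\qquad\text{for all }Z\in\CT.
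\end{equation}
This is proved in \cite{ABEM}. In fact, by a theorem of Dumas and Mirzakhani \cite{Du}, the left side does not depend on $Z$.

McMullen \cite{Mc} constructed a complete $\Gamma$-invariant Riemannian metric on $\CT$ which is bi-Lipschitz to $d$, has bounded curvature and injectivity radius bounded below, and gives finite volume to moduli space. Its volume measure $\vol$ therefore satisfies
\begin{equation}\label{eq-Mc}
\inf_{Z\in\CT}\vol\big(\{W\mid d(Z,W)\le1\}\big)>0\qquad\text{and}\qquad\vol(\CF)<\infty
\end{equation}
for some Borel set $\CF\subset\CT$ with $\Gamma\CF=\CT$.

\section{Orbit points in a ball}

The asymptotic number of points of $\Gamma O$ in a large ball with fixed center was found in \cite{ABEM}. We only need an upper bound, but it has to be uniform in the center.

\begin{prop}\label{prop-ball}
There is $C$ such that for all $Z\in\CT$ and $R\ge0$ we have
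\[
\#\{\phi\in\Gamma\mid d(Z,\phi O)\le R\}\le Ce^{hR}.
\]
\end{prop}

The proof is a version of Sullivan's shadow argument \cite{Su}. Given $W\in\CT$ and a nonzero $\lambda\in\ML$, let $\zeta(W,\lambda)$ be the horizontal foliation of $s_\lambda(W)$, divided by $\|\lambda\|_W^2$. Thus
\begin{equation}\label{eq-zeta}
\I\big(\lambda,\zeta(W,\lambda)\big)=1\qquad\text{and}\qquad\|\zeta(W,\lambda)\|_W=1/\|\lambda\|_W.
\end{equation}
Rescale $s_\lambda(W)$ to have area $1$ and apply the Teichm\"uller flow for time $\log\|\lambda\|_W$. The result is the differential with foliations $\lambda$ and $\zeta(W,\lambda)$. Call its base point $G(W,\lambda)$. The map $G$ is continuous and $\Gamma$-equivariant, and
\begin{equation}\label{eq-G}
d\big(W,G(W,\lambda)\big)=\big|\log\|\lambda\|_W\big|.
\end{equation}

\begin{lem}\label{lem-shadow}
There is $D$ such that $\mt\big(\{\lambda\mid d(O,G(W,\lambda))\le D\}\big)\ge1$ for all $W\in\CT$.
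\end{lem}

\begin{proof}
Otherwise there are $W_n\in\CT$ for which the sets $U_n=\{\lambda\mid d(O,G(W_n,\lambda))\le n\}$ have measure less than $1$. We will find a subsequence along which $G(W_n,\lambda)$ is bounded for almost every $\lambda$. Then almost every $\lambda$ lies in all but finitely many of the remaining $U_n$. Fatou's lemma gives $\mt(\ML)\le1$, a contradiction.

If $(W_n)$ has a bounded subsequence, we are done by \eqref{eq-G}. So suppose that $d(O,W_n)\to\infty$. By Kerckhoff's formula there are $\xi_n\in\ML$ with $\|\xi_n\|_O=1$ and $\|\xi_n\|_{W_n}\to0$. Pass to a subsequence with $\xi_n\to\xi\ne0$, and let $\lambda$ be any generic lamination which is not a multiple of $\xi$. Then $\I(\lambda,\xi)>0$, and hence
\[
\|\lambda\|_{W_n}\ge\frac{\I(\lambda,\xi_n)}{\|\xi_n\|_{W_n}}\longrightarrow\infty.
\]
By \eqref{eq-zeta}, the laminations $\zeta_n=\zeta(W_n,\lambda)$ satisfy
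\[
\I(\lambda,\zeta_n)=1\qquad\text{and}\qquad
\I(\xi_n,\zeta_n)\le\frac{\|\xi_n\|_{W_n}}{\|\lambda\|_{W_n}}\longrightarrow0.
\]
If $(\zeta_n)$ were unbounded, a subsequence of $\zeta_n/\|\zeta_n\|_O$ would converge to a nonzero lamination having zero intersection with both $\lambda$ and $\xi$. As $\lambda$ is generic, this limit would be a positive multiple of $\lambda$, contradicting $\I(\lambda,\xi)>0$. So the $\zeta_n$ lie in a compact set of laminations $\zeta$ with $\I(\lambda,\zeta)=1$. For each such $\zeta$ the current $\lambda+\zeta$ is filling. By continuity, $G(W_n,\lambda)=Z(\lambda,\zeta_n)$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ball}]
For $\phi\in\Gamma$ let $U_\phi=\{\lambda\mid d(\phi O,G(Z,\lambda))\le D\}$. By equivariance and Lemma \ref{lem-shadow}, applied to $W=\phi^{-1}Z$, we have $\mt(U_\phi)\ge1$. A given $\lambda$ belongs to $U_\phi$ for at most
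\[
n_0=\#\{\psi\in\Gamma\mid d(O,\psi O)\le2D\}
\]
elements $\phi$. If $d(Z,\phi O)\le R$, then \eqref{eq-G} shows that $U_\phi$ is contained in $\{\lambda\mid\|\lambda\|_Z\le e^{R+D}\}$. By \eqref{eq-HM}, there are at most $n_0\Lambda e^{h(R+D)}$ such $\phi$.
\end{proof}

\section{Counting configurations}

We now prove Theorem \ref{thm-key}. Let $P$ and $\alpha\colon P\to\CC^r$ be as in \eqref{eq-P}. Constants in this section may depend on $\Sigma$, $O$, $\eta$ and the pairs $(\alpha_i,H_i)$, but not on $L$ or on $p\in P$.

\subsection*{Centers}
Two filling simple curves determine a square-tiled surface. For more curves we use a triangulated surface instead.

\begin{prop}\label{prop-center}
There is $C$ with the following property. If $L\ge1$ and $p\in P$ satisfies $I_r(\alpha(p))\le L^2$, then there are $Z\in\CT$ and $\phi_1,\dots,\phi_r\in\Gamma$ such that $p=(\phi_1H_1,\dots,\phi_rH_r)$ and
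\[
d(Z,\phi_iO)\le\log L+C\qquad\text{for all }i.
\]
\end{prop}

\begin{proof}
We begin with two reductions. If $\alpha_i$ is filling, then $\I(\phi\eta,\cdot)\le C\I(\phi\alpha_i,\cdot)$ for all $\phi\in\Gamma$. So we may lift the $i$-th coordinate of $p$ to $\Gamma$ and replace $(\alpha_i,H_i)$ by $(\eta,\{1\})$, at the cost of multiplying $L$ by a constant. We thus assume that every $\alpha_i$ is a multicurve. Write $\alpha(p)=(\gamma_1,\dots,\gamma_r)$. It suffices to find $Z$ and $\phi_i$ which satisfy the distance bound and $\phi_i\alpha_i=\gamma_i$. Indeed, $\phi_i$ can then be moved into the required coset of $H_i$ by multiplying it on the right by one of finitely many elements of $\Stab(\alpha_i)$, and this moves $\phi_iO$ a bounded distance.

\smallskip
\emph{Step 1: the surface $Z$.} Represent the $\gamma_i$ by primitive closed geodesics in some hyperbolic metric, replace weights by parallel copies, and perturb to general position. Each $\gamma_i$ then has a bounded number of components and of double points, and the union of all the $\gamma_i$ has at most $CL^2$ double points. This union is a graph with at most $CL^2$ edges and a bounded number of components. Add a bounded number of edges so that all complementary regions become discs, and subdivide barycentrically a bounded number of times. We obtain a simplicial triangulation $\tau$ of $\Sigma$, with at most $CL^2$ triangles, whose $1$-skeleton contains every $\gamma_i$. Make each triangle equilateral with unit sides, and let $Z\in\CT$ be the conformal structure of the resulting singular flat metric.

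\smallskip
\emph{Step 2: the mapping classes $\phi_i$.} Fix $i$. Let $\Theta$ be minimal among the subgraphs of the $1$-skeleton of $\tau$ which contain $\gamma_i$ and whose complementary regions are all open discs. By minimality, $\Theta$ has no vertex of valence $1$, and every edge of $\Theta$ not in $\gamma_i$ has the same region on both sides. Hence each component of $\Sigma\setminus\gamma_i$ contains exactly one region of $\Sigma\setminus\Theta$, and the number $k$ of regions is bounded. Since
\[
\sum_{v\in\Theta}\big(\operatorname{valence}(v)-2\big)=2\big(k-\chi(\Sigma)\big),
\]
erasing the bivalent vertices of $\Theta$ leaves a cell decomposition of $\Sigma$ with a bounded number of cells. The multicurve $\gamma_i$ is a collection of closed edge paths in it which uses each edge at most once.

Consequently there are only finitely many possibilities for the pair $(\Theta,\gamma_i)$ up to orientation preserving homeomorphism. For each possibility choose in advance a model $(\Theta',\gamma')$ in which $\gamma'$ represents $\alpha_i$, and a representative of $\eta$ by closed edge paths in $\Theta'$. Let $\phi_i$ be the class of an orientation preserving homeomorphism taking the appropriate model to $(\Theta,\gamma_i)$. Then $\phi_i\alpha_i=\gamma_i$, and $\phi_i\eta$ is represented by closed edge paths in $\tau$ which pass at most $C$ times through each vertex.

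\smallskip
\emph{Step 3: the distance bound.} Let $\beta$ be an essential closed curve of flat length $\ell$. Barycentric coordinates are $\frac2{\sqrt3}$-Lipschitz, and at each point one of them is at least $\frac13$. So every arc of length at most $\frac14$ lies in the open star of a vertex. It follows that $\ell>\frac14$ and, by simplicial approximation, that $\beta$ is homotopic to a closed edge path with at most $\lceil4\ell\rceil\le8\ell$ edges.

Draw this path and the paths representing $\phi_i\eta$ in a ribbon neighborhood of the $1$-skeleton. We can do so with disjoint strands along the edges, and so that any two passages through a vertex cross at most once. By Step 2 we get $\I(\phi_i\eta,\beta)\le C\ell$. The flat metric has area at most $CL^2$, so the definition of extremal length yields
\[
\I(\phi_i\eta,\beta)\le CL\sqrt{\Ext_Z(\beta)}
\]
for every simple curve $\beta$. Weighted simple curves are dense in $\ML$, and therefore $\|\phi_i\eta\|_Z\le CL$. Lemma \ref{lem-norm} now gives $d(Z,\phi_iO)\le\log L+C$.
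\end{proof}

\subsection*{No escape of mass}
Consider the measures
\[
\nu_L=\frac1{L^{rh}}\sum_{p\in P}\delta_{\alpha(p)/L}
\]
on $\CC^r$. They are products of the measures in Theorem \ref{thm-equi}, so
\begin{equation}\label{eq-nu}
\lim_{L\to\infty}\nu_L=\nu:=\Big(\prod_ic(\alpha_i,H_i)\Big)\,\mt^{\otimes r}.
\end{equation}
Let $\Omega\subset\CC^r_\fil$ be the set of points whose stabilizer is central in $\Gamma$. It is invariant under $\Gamma$ and under scaling, and it is open because the action is properly discontinuous. The fixed set in $\ML$ of a noncentral element of finite order is piecewise linear with empty interior, and thus has measure zero. Hence $\Omega$ has full $\nu$-measure.

\begin{prop}\label{prop-tight}
For every $\epsilon>0$ there is a compact set $K\subset\Omega$ such that the following holds for all large $L$. With at most $\epsilon L^{rh}$ exceptions, every $\Gamma$-orbit in $\{p\in P\mid I_r(\alpha(p))\le L^2\}$ contains a point $p$ with $\alpha(p)/L\in K$.
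\end{prop}

\begin{proof}
In each orbit choose a point $p$, and then choose $Z$ and $x=(\phi_1,\dots,\phi_r)\in\Gamma^r$ as in Proposition \ref{prop-center}. Write $R=\log L+C$ for the bound given there. As $x$ determines $p$, distinct orbits in $P$ give tuples in distinct orbits of the diagonal action of $\Gamma$ on $\Gamma^r$. Given $D>0$, we call an orbit \emph{thin} if $d(Z,\Gamma O)>D+1$.

We first bound the number of thin orbits. Let $\CT_D=\{W\in\CT\mid d(W,\Gamma O)>D\}$, and for any $x=(\phi_1,\dots,\phi_r)\in\Gamma^r$ let
\[
B_x=\{W\in\CT_D\mid d(W,\phi_iO)\le R+1\text{ for all }i\}.
\]
If $x$ comes from a thin orbit, then $B_x$ contains the unit ball around $Z$. By \eqref{eq-Mc},
\[
C^{-1}\le\vol(B_x)\le\sum_{\psi\in\Gamma}\vol(B_{\psi x}\cap\CF).
\]
We sum over the thin orbits. Since $\Gamma$ acts freely on $\Gamma^r$, their number is at most
\begin{align*}
C\sum_{x\in\Gamma^r}\vol(B_x\cap\CF)
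&=C\int_{\CF\cap\CT_D}\big(\#\{\phi\in\Gamma\mid d(W,\phi O)\le R+1\}\big)^r\,d\vol(W)\\
&\le CL^{rh}\vol(\CF\cap\CT_D),
\end{align*}
where the last step is Proposition \ref{prop-ball}. The constant does not depend on $D$, and $\vol(\CF)<\infty$. We may therefore fix $D$ so that there are at most $\frac\epsilon2L^{rh}$ thin orbits for every $L\ge1$.

If an orbit is not thin, we can translate $p$, $x$ and $Z$ so that $d(Z,O)\le D+1$. Then
\[
\|\phi_i\alpha_i\|_O\le e^{R+D+1}\|\phi_i\alpha_i\|_{\phi_iO}=e^{R+D+1}\|\alpha_i\|_O.
\]
Thus $\alpha(p)/L$ lies in a compact set $K_0\subset\CC^r$ which is independent of $L$. Since $\nu(K_0\setminus\Omega)=0$, there is an open set $U$ with compact closure $K\subset\Omega$ such that $\nu(K_0\setminus U)<\frac\epsilon2$. The set $K_0\setminus U$ is compact, so \eqref{eq-nu} gives $\nu_L(K_0\setminus U)<\frac\epsilon2$ for large $L$. Hence all but $\frac\epsilon2L^{rh}$ of the orbits which are not thin contain a point $p$ with $\alpha(p)/L\in K$.
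\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-key}]
Write $A=L^2$, so that $A^{r(3g-3)}=L^{rh}$, and let $N(L)$ be the number of $\Gamma$-orbits in $\{F\le L^2\}$. By proper discontinuity there is a continuous function $\chi\colon\CC^r_\fil\to[0,1]$ such that $\sum_{\phi\in\Gamma}\chi\circ\phi=1$ and such that, for every compact $K\subset\CC^r_\fil$, the support of $\chi$ meets $\Gamma K$ in a compact set. We have
\[
V(f)=\int_{\{f\le1\}}\chi\,d\mt^{\otimes r}.
\]

Call a continuous $\Gamma$-invariant function $w\colon\CC^r_\fil\to[0,1]$ a \emph{cutoff} if it vanishes outside $\Gamma K$ for some compact $K\subset\Omega$. We extend $w$ and $\chi w$ by zero to $\CC^r$. Then $\chi w$ is continuous, with compact support $Q\subset\Omega$. Let $N_w(L)$ be the number of orbits in $\{F\le L^2\}$, each counted with weight $w(\alpha(p)/L)$. If $\alpha(p)\in\Omega$, the stabilizer of $p$ is central and so has order $\kappa$. The sum of $\chi(\alpha(p')/L)$ over $p'\in\Gamma p$ is then $1/\kappa$, and we get
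\begin{equation}\label{eq-unfold}
N_w(L)=\kappa\sum_{p\in P,\ F(p)\le L^2}(\chi w)\big(\alpha(p)/L\big).
\end{equation}

Extend $f$ continuously from $Q\cap\ML^r$ to $Q$, and let $\delta>0$. By (2) and compactness, there is an open neighborhood $U$ of $Q\cap\ML^r$ in $Q$ such that
\[
\big|F(p)/L^2-f(\alpha(p)/L)\big|<\delta
\]
whenever $L$ is large and $\alpha(p)/L\in U$. The compact set $Q\setminus U$ misses $\ML^r$, so $\nu_L(Q\setminus U)\to0$. By \eqref{eq-nu} and \eqref{eq-unfold}, every limit point of $N_w(L)/L^{rh}$ lies between
\[
\kappa\int_{\{f<1-\delta\}}\chi w\,d\nu\qquad\text{and}\qquad\kappa\int_{\{f\le1+\delta\}}\chi w\,d\nu.
\]
The set $\{f=1\}$ is null by homogeneity. Letting $\delta\to0$, we find
\begin{equation}\label{eq-cutoff}
\lim_{L\to\infty}\frac{N_w(L)}{L^{rh}}=\kappa\int_{\{f\le1\}}\chi w\,d\nu<\infty.
\end{equation}

We have $N\ge N_w$ for every cutoff. Letting $w$ increase to the indicator function of $\Omega$ gives
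\[
\liminf_{L\to\infty}\frac{N(L)}{L^{rh}}\ge\kappa\int_{\{f\le1\}}\chi\,d\nu=\kappa\,V(f)\prod_ic(\alpha_i,H_i).
\]
Conversely, let $\epsilon>0$. By (1) and Proposition \ref{prop-tight}, applied to a fixed multiple of $L$, there is a cutoff $w$ such that $N(L)\le N_w(L)+\epsilon L^{rh}$ for all large $L$. By \eqref{eq-cutoff}, the upper limit of $N(L)/L^{rh}$ is finite and at most $\kappa V(f)\prod_ic(\alpha_i,H_i)+\epsilon$. This proves the formula and shows that $V(f)<\infty$. Finally, $V(f)>0$ because $\{f<1\}$ is a nonempty open subset of $\ML^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curves}]
Apply Theorem \ref{thm-key} with $\alpha_i=\gamma_i$, $H_i=\Stab(\gamma_i)$, $F=I_r\circ\alpha$ and $f=I_r$. Condition (2) is the continuity of the intersection form. The function $f$ is positive because $2I_r(\lambda)$ is the self-intersection number of the filling current $\sum_i\lambda_i$.
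\end{proof}

\section{Energy and area}

\subsection*{Maps to one factor}
Let $X$ be one of the factors of $M$, and let $u\colon\Sigma\to X$ be a $\pi_1$-injective map, considered up to homotopy. We may take $u$ to be a covering, and pull back the metric of $X$ to $\Sigma$. By a theorem of Mart\'inez-Granado and Thurston \cite[Corollary B]{MT}, the length function of any Riemannian metric on $\Sigma$ is the intersection with a unique current. For nonpositively curved metrics this goes back to \cite{Ot,CFF}. So there is a current $\alpha_u$ with
\[
\I(\alpha_u,\gamma)=\ell_X(u\circ\gamma)
\]
for every closed curve $\gamma$, where $\ell_X$ is the least length in a free homotopy class. The current $\alpha_u$ is filling, because the metric is bi-Lipschitz to a hyperbolic one. The group $\Gamma$ acts by $\phi u=u\circ\phi^{-1}$, and $\alpha_{\phi u}=\phi\alpha_u$. The stabilizer of $u$ is its deck group.

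For $Z\in\CT$, let $E(Z,u)$ be the infimum of the energy $\frac12\int_Z|dv|^2$ over the smooth maps $v$ homotopic to $u$. Lipschitz maps give the same infimum. Quasi-invariance of the Dirichlet integral gives
\begin{equation}\label{eq-qi}
E(W,u)\le e^{2d(Z,W)}E(Z,u).
\end{equation}
We also have Minsky's inequality \cite{Min}, in the form
\begin{equation}\label{eq-minsky}
E(Z,u)\ge\tfrac12\|\alpha_u\|_Z^2.
\end{equation}
Its proof applies to any metric on $X$. The conformal metric $|dv|\,|dz|$ has area $\int_Z|dv|^2$ and gives length at least $\I(\alpha_u,\gamma)$ to every curve homotopic to $\gamma$. Hence $\I(\alpha_u,\gamma)^2\le\Ext_Z(\gamma)\int_Z|dv|^2$ for all simple $\gamma$.

We need to know that \eqref{eq-minsky} is asymptotically an equality. For hyperbolic $X$ this follows from work of Wolf \cite{Wo} and Minsky \cite{Min}. We give a proof which makes no assumption on the curvature.

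\begin{lem}\label{lem-energy}
Suppose that $u_n\in\Gamma u$, that $L_n\to\infty$, and that $\alpha_{u_n}/L_n\to\lambda\in\ML$. Then
\[
\lim_{n\to\infty}\frac{E(Z,u_n)}{L_n^2}=\frac12\Ext_Z(\lambda),
\]
uniformly for $Z$ in compact subsets of $\CT$.
\end{lem}

\begin{proof}
By \eqref{eq-qi} it is enough to consider a fixed $Z$. The lower bound follows from \eqref{eq-minsky}. By \eqref{eq-qi} and Lemma \ref{lem-norm} we have
\[
E(Z,\phi u)\le e^{2d(Z,\phi O)}E(O,u)\le C\|\alpha_{\phi u}\|_Z^2,
\]
which settles the case $\lambda=0$. It remains to prove the upper bound for $\lambda\neq0$, and in doing so we may pass to subsequences.

Let $q=s_\lambda(Z)$, let $T$ be the $\mathbb R$-tree dual to the vertical foliation of $q$, and let $\pi\colon\widetilde\Sigma\to T$ be the projection. The action of $\pi_1(\Sigma)$ on $T$ is minimal and irreducible, with translation length function $\I(\lambda,\cdot)$. Let $d_n$ be the distance on the universal cover $\widetilde X$ divided by $L_n$, and let $\pi_1(\Sigma)$ act on $(\widetilde X,d_n)$ through $u_n$. These spaces are $\delta_n$-hyperbolic with $\delta_n\to0$, and their translation length functions converge to $\I(\lambda,\cdot)$.

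We recall the argument of Bestvina \cite{Be} and Paulin \cite{Pa}. Choose $o_n\in\widetilde X$ which minimizes, up to $1/n$, the largest $d_n$-displacement under a fixed finite generating set, and call this displacement $D_n$. The $D_n$ are bounded. Otherwise we could rescale by $D_n$ and obtain, as an ultralimit, an action on an $\mathbb R$-tree with no global fixed point and with all translation lengths zero, which is impossible for a finitely generated group. So $\pi_1(\Sigma)$ acts on the ultralimit of $(\widetilde X,d_n,o_n)$. This is an $\mathbb R$-tree with translation length function $\I(\lambda,\cdot)$. By \cite{CM} it contains an equivariant isometric copy of $T$.

Triangulate $(Z,q)$ by Euclidean triangles, with the zeros of $q$ among the vertices, and lift the triangulation to $\widetilde\Sigma$. For one vertex $a$ in each orbit, choose a sequence $v_n(a)\in\widetilde X$ representing the point $\pi(a)$ of the ultralimit, and extend $v_n$ equivariantly to all vertices. There are finitely many orbits of edges. After passing to a subsequence we therefore have
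\begin{equation}\label{eq-edges}
d_n\big(v_n(a),v_n(b)\big)\longrightarrow d_T\big(\pi(a),\pi(b)\big)=|x(a)-x(b)|
\end{equation}
for every edge $[a,b]$, where $x+iy$ is a natural coordinate for $q$ along the edge. Extend $v_n$ equivariantly to the edges, mapping each at constant speed to a shortest geodesic.

Let $\Delta$ be a triangle, with vertices labeled so that $x(a)\le x(b)\le x(c)$. Let $v_n'\colon\Delta\to\widetilde X$ be the map which agrees with $v_n$ on $[a,c]$ and depends only on $x$. By \eqref{eq-edges}, its energy with respect to $d_n$ is $(\frac12+o(1))\area(\Delta)$. The geodesic triangle $v_n(\partial\Delta)$ is $o(1)$-thin, and by \eqref{eq-edges} the length of the side $v_n([a,c])$ is the sum of the other two lengths up to $o(1)$. Hence there are $\epsilon_n>0$, tending to $0$, with $d_n(v_n,v_n')\le\epsilon_n$ on $\partial\Delta$.

Define $v_n=v_n'$ on the set $\Delta_n$ of points of $\Delta$ at distance at least $\epsilon_n$ from $\partial\Delta$. Then $v_n$ is $C$-Lipschitz on $\partial\Delta\cup\Delta_n$, with $C$ independent of $n$. The spaces $(\widetilde X,d_n)$ are uniformly bi-Lipschitz to rescaled hyperbolic planes. Lipschitz maps from subsets of Euclidean space to complete $\mathrm{CAT}(0)$ spaces extend with the same constant \cite{LS}, so $v_n$ extends to a $C$-Lipschitz map on $\Delta$. Its energy on $\Delta\setminus\Delta_n$ is $O(\epsilon_n)$.

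Do this for one triangle in each orbit and extend equivariantly. The resulting map descends to a Lipschitz map $Z\to X$ homotopic to $u_n$. In the original metric of $X$ its energy is $L_n^2\big(\frac12\area(q)+o(1)\big)$, and $\area(q)=\Ext_Z(\lambda)$.
\end{proof}

\subsection*{Maps to the product}
Let $u=(u_1,\dots,u_r)$ be a homotopy class of maps $\Sigma\to M$ in which every $u_i$ is $\pi_1$-injective. Its least area is
\begin{equation}\label{eq-area}
\area(u)=\inf_{Z\in\CT}\sum_{i=1}^rE(Z,u_i).
\end{equation}
Indeed, the energy of a map $v\colon\Sigma\to M$ is the sum of the energies of its coordinates, and is at least the area of $v$. Conversely, add to the pullback by $v$ of the metric of $M$ a small multiple of a fixed metric on $\Sigma$. The energy of $v$ in the resulting conformal structure is at most the area of the resulting metric, which is as close as we like to the area of $v$.

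The set $P=\Gamma u_1\times\dots\times\Gamma u_r$ has the form \eqref{eq-P}, with $\alpha_i=\alpha_{u_i}$ and $H_i=\Deck(u_i)$.

\begin{prop}\label{prop-area}
The functions $F=\area$ on $P$ and $f=\CA_r$ on $\ML^r_\fil$ satisfy the hypotheses of Theorem \ref{thm-key}.
\end{prop}

\begin{proof}
For $\beta\in\CC^r_\fil$ set $\CA_r(\beta)=\inf_Z\frac12\sum_i\|\beta_i\|_Z^2$. This extends \eqref{eq-A}. By Lemma \ref{lem-norm},
\[
\sum_i\|\beta_i\|_Z\ge\Big\|\sum_i\beta_i\Big\|_Z\ge C^{-1}e^{d(Z,O)},
\]
with $C$ locally uniform in $\beta$. So, locally in $\beta$, the infimum is a minimum over a fixed compact subset of $\CT$. Thus $\CA_r$ is continuous and positive on $\CC^r_\fil$. It is clearly invariant and homogeneous of degree $2$.

Let $p=(p_1,\dots,p_r)\in P$. By Lemma \ref{lem-norm} and \eqref{eq-minsky} we have, for every $Z$,
\[
I_r(\alpha(p))\le C\sum_i\|\alpha_{p_i}\|_Z^2\le C\sum_iE(Z,p_i).
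\]
Together with \eqref{eq-area}, this gives (1).

Suppose now that $L_n\to\infty$ and $\alpha(p_n)/L_n\to\lambda\in\ML^r_\fil$ for a sequence $(p_n)$ in $P$. By \eqref{eq-minsky} and \eqref{eq-area},
\[
\area(p_n)/L_n^2\ge\CA_r\big(\alpha(p_n)/L_n\big)\longrightarrow\CA_r(\lambda).
\]
Applying Lemma \ref{lem-energy} at a point $Z$ which realizes $\CA_r(\lambda)$ gives $\limsup\area(p_n)/L_n^2\le\CA_r(\lambda)$. This proves (2).
\end{proof}

We end this section by relating maps to subgroups. The manifold $M$ is aspherical, so by the Dehn--Nielsen--Baer theorem two homotopy classes $u$ and $u'$ define the same element of $\CS_g(M)$ if and only if they differ by a homeomorphism of $\Sigma$. An orientation reversing homeomorphism changes the sign of the degree of $u_1$, which is nonzero. We obtain:

\begin{lem}\label{lem-two}
Every $\Pi\in\CS_g(M)$ is represented by exactly two $\Gamma$-orbits of homotopy classes of maps $\Sigma\to M$. At most one of them is contained in a given set $\Gamma u_1\times\dots\times\Gamma u_r$.\qed
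\end{lem}

\section{Non-minimizing surfaces}

In this section $r\ge3$ and the $X_i$ are hyperbolic. We use some standard facts, for which see \cite{MSS}. The number $E(Z,u_i)$ is the energy of a unique harmonic map, which is a covering, and it is a smooth function of $Z$. A critical point of $\sum_iE(\cdot,u_i)$ yields a minimal immersion in the class $u$, whose area is the critical value. We identify $\CQ$ with the cotangent bundle of $\CT$. By Gardiner's formula \cite{Ga}, the function $Z\mapsto\Ext_Z(\lambda)$ is $C^1$, and its differential is a fixed nonzero real multiple of the section $s_\lambda$.

\begin{lem}\label{lem-C1}
If $X$ is hyperbolic, the convergence in Lemma \ref{lem-energy} holds in $C^1$ on compact sets.
\end{lem}

\begin{proof}
Write $e_n=E(\cdot,u_n)/L_n^2$ and $e(Z)=\frac12\Ext_Z(\lambda)$. Let $Z_\theta$ be the deformation of $Z$ by a Beltrami differential $\theta$ with $\|\theta\|_\infty\le\frac12$. We use the harmonic map from $Z$ as a competitor on $Z_\theta$. The Reich--Strebel formula (see \cite[\S3.1]{MSS}) gives
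\begin{equation}\label{eq-semiconcave}
e_n(Z_\theta)\le e_n(Z)+(de_n)_Z(\theta)+C\|\theta\|_\infty^2\,e_n(Z)
\end{equation}
with a universal constant $C$. Suppose that $Z_n\to Z$. By \eqref{eq-qi} the covectors $(de_n)_{Z_n}$ are bounded. Let $\omega$ be a limit point. Approximate a small harmonic Beltrami differential $\theta$ on $Z$ by harmonic Beltrami differentials on $Z_n$, and pass to the limit in \eqref{eq-semiconcave}. We get
\[
e(Z_\theta)\le e(Z)+\omega(\theta)+C\|\theta\|_\infty^2\,e(Z).
\]
As $e$ is differentiable, this forces $\omega=de_Z$.
\end{proof}

\begin{lem}\label{lem-saddle}
There are $\lambda\in\ML^r_\fil$ and $Z_0\in\CT$ such that the section $\sum_is_{\lambda_i}$ is smooth near $Z_0$ and has a nondegenerate zero there, and such that $\frac12\sum_i\Ext_{Z_0}(\lambda_i)>\CA_r(\lambda)$.
\end{lem}

\begin{proof}
Let $\CN\to\CT$ be the holomorphic vector bundle of tuples $x=(Z;q_1,\dots,q_r)$ with $q_i\in\CQ(Z)$ and $\sum_iq_i=0$. Given $x$, let $\lambda_i$ be the vertical foliation of $q_i$. The section $\sum_is_{\lambda_i}$ vanishes at $Z$.

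Let $\CN'$ be the set of those $x$ for which $Z$ is not a global minimum of $W\mapsto\sum_i\Ext_W(\lambda_i)$. It is open. For $r=3$, Markovi\'c, Sagman and Smillie construct in every genus $g\ge2$ a point $x$ for which $Z$ is not even a local minimum \cite[Theorem D and the proof of Theorem A]{MSS}. (Their energy functional for the product of the dual trees is a constant multiple of our function.) Replacing $q_3$ by $r-2$ copies of $q_3/(r-2)$ does not change the function. So $\CN'\neq\emptyset$ for all $r\ge3$.

Let $\CQ^\circ\subset\CQ$ be the set of differentials with simple zeros, and let $\CN^\circ$ be the set of $x$ with all $q_i\in\CQ^\circ$. It is the complement of a proper complex analytic subset of $\CN$, and so is open, dense and connected. The periods of $\sqrt q$ on the anti-invariant homology of the orientation double cover are holomorphic local coordinates on $\CQ^\circ$. Their real parts restrict to local coordinates on each fiber, and locally determine the vertical foliation \cite{HM}. Hence, near a point $q\in\CQ^\circ$ with vertical foliation $\lambda$, the image of $s_\lambda$ is a level set of the real parts of the periods. In particular, $s_\lambda$ is smooth there, and its derivative depends real analytically on $q$. For $x\in\CN^\circ$, the derivative
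\[
J_x\colon T_Z\CT\to\CQ(Z)
\]
of $\sum_is_{\lambda_i}$ at its zero $Z$ therefore depends real analytically on $x$.

We claim that $J_x$ is invertible when $q_1=q\in\CQ^\circ$ and $q_2=\dots=q_r=-q/(r-1)$. In this case $\sum_is_{\lambda_i}=s_{\lambda_1}+s_\xi$, where $\xi$ is the horizontal foliation of $q$. The sections $s_{\lambda_1}$ and $-s_\xi$ both pass through $q$. If $J_x(v)=0$, their derivatives send $v$ to the same tangent vector of $\CQ^\circ$. The real parts of the periods are constant along the first section and the imaginary parts along the second. So this tangent vector is zero, and so is its projection $v$. The claim follows.

By analyticity, $J_x$ is invertible on an open dense subset of $\CN^\circ$, and this subset meets $\CN'$ in a nonempty open set. Since $r\ge3$, we can vary $q_1$ and $q_2$ independently within this set while keeping $Z$ fixed. Then $(\lambda_1,\lambda_2)$ ranges over an open subset of $\ML^2$, and we can arrange that $\lambda_1+\lambda_2$ is filling.
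\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nonunique}]
Let $\lambda$ and $Z_0$ be as in Lemma \ref{lem-saddle}, and let $e(Z)=\frac12\sum_i\Ext_Z(\lambda_i)$. Choose $\epsilon>0$ and a closed coordinate ball $B$ around $Z_0$ such that $e>(1+2\epsilon)\CA_r(\lambda)$ on $B$ and $Z_0$ is the only zero of $de$ in $B$. Then $de$ has degree $\pm1$ on $\partial B$, so every function which is $C^1$-close to $e$ has a critical point in $B$.

Fix a set $P=\Gamma u_1\times\dots\times\Gamma u_r$ as in Proposition \ref{prop-area}. Suppose that $L_n\to\infty$ and $\alpha(p_n)/L_n\to\lambda$ for a sequence $(p_n)$ in $P$. By Lemma \ref{lem-C1}, for large $n$ the class $p_n$ contains a minimal immersion of area greater than $(1+2\epsilon)\CA_r(\lambda)L_n^2$. By Proposition \ref{prop-area}, $\area(p_n)/L_n^2\to\CA_r(\lambda)$.

As this holds for all such sequences, $\lambda$ has an open neighborhood $U$, with compact closure in $\CC^r_\fil$, with the following property. If $L$ is large and $\alpha(p)/L\in U$, then $\area(p)\le2\CA_r(\lambda)L^2$, and $p$ contains a minimal immersion of area at least $(1+\epsilon)\area(p)$. By \eqref{eq-nu}, for large $L$ there are at least $\frac12\nu(U)L^{rh}$ such $p$, and $\nu(U)>0$. By proper discontinuity and Lemma \ref{lem-two}, only a bounded number of them represent any given element of $\CS_g(M)$. The theorem follows by taking $A=2\CA_r(\lambda)L^2$ and decreasing $\epsilon$.
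\end{proof}

\section{Proof of the Main Theorem}

It remains to add up the contributions of the different covers. We recall the statement.

\begin{main}
Let $M=X_1\times\dots\times X_r$ be a Riemannian product of $r\ge2$ closed orientable surfaces of genus at least $2$, and let $g\ge 2$. Then $0<V(\CA_r)<\infty$ and
\[
\lim_{A\to\infty}\frac{\#\{\Pi\in\CS_g(M)\mid\area(\Pi)\le A\}}{A^{r(3g-3)}}
=2^{r-1}\,V(\CA_r)\prod_{i=1}^r\frac{m_g(X_i)}{b_g}.
\]
\end{main}

\begin{proof}
The number $V(\CA_r)$ does not depend on $M$. It is positive and finite by Theorem \ref{thm-key} and Proposition \ref{prop-area}, applied to any product of $r$ surfaces of genus $g$. If some $X_i$ has no cover of genus $g$, then both sides of the formula vanish. So assume that they all have one.

Let $P_i$ be the set of homotopy classes of $\pi_1$-injective maps $\Sigma\to X_i$. Each isomorphism class of genus $g$ covers $Y\to X_i$ contributes two $\Gamma$-orbits to $P_i$, one for each orientation of $Y$, and there are no other orbits. For $u$ in either of the two, the stabilizer is isomorphic to $\Deck(Y\to X_i)$, and $m(\alpha_u)=m(Y)$. By Theorem \ref{thm-equi},
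\begin{equation}\label{eq-mass}
\sum_{\Gamma u\subset P_i}c\big(\alpha_u,\Deck(u)\big)=\frac{2\,m_g(X_i)}{b_g}.
\end{equation}

The set $P_1\times\dots\times P_r$ is a finite disjoint union of sets $\Gamma u_1\times\dots\times\Gamma u_r$. By Proposition \ref{prop-area}, Theorem \ref{thm-key} applies to each of them. In each case $\kappa=1$: for $g\ge3$ the center of $\Gamma$ is trivial, and for $g=2$ the covers have degree one. Summing and using \eqref{eq-mass}, we find that the number of $\Gamma$-orbits in $P_1\times\dots\times P_r$ with least area at most $A$ is asymptotic to
\[
2^r\,V(\CA_r)\prod_{i=1}^r\frac{m_g(X_i)}{b_g}\cdot A^{r(3g-3)}.
\]
By Lemma \ref{lem-two}, this number of orbits is twice the number of $\Pi\in\CS_g(M)$ with $\area(\Pi)\le A$.
\end{proof}

\end{document}
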